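\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\I{\mathrm i}
\def\E{\mathrm e}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\numberwithin{equation}{section}

\begin{document}

\title[Parabolic self-maps of the half-plane]{The classification problem for parabolic self-maps of the half-plane\\ and positively increasing functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{parabolic self-map, slope problem, hyperbolic step, Herglotz function, positively increasing function, inner function}
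\subjclass[2020]{Primary 30D05; Secondary 37F99, 37A40, 30J05, 26A12}

\begin{abstract}
Let $f(z)=z+m(z)$ be a parabolic self-map of the upper half-plane. We study three classical questions about its orbits: whether they tend to infinity nontangentially, whether their hyperbolic step is positive, and whether they satisfy the Blaschke condition.

Explicit answers have been available under moment, symmetry or smoothness assumptions. We answer all three questions for an arbitrary $m$. The criteria are stated through the values of $m$ on the imaginary axis and are then translated into its representing measure or its boundary phase. For instance, the Blaschke condition holds exactly when
\[
\int_1^\infty \frac{\im m(\I y)}{|m(\I y)|^2}\,\frac{dy}{y}<\infty,
\]
and the convergence is nontangential exactly when two functions built from the phase of $m$ are positively increasing.

As an application, we obtain explicit tests for the conservativity and the ergodicity of every inner function that preserves the Lebesgue measure on the line.
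\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Consider the iteration
\be\label{eq:iter}
z_{n+1}=f(z_n),\qquad f(z)=z+m(z),\qquad z_0\in\C_+,
\ee
where $m\not\equiv0$ is a Herglotz function without a linear term,
\be\label{eq:m}
m(z)=\beta+\int_{|t|\le1}\frac{d\rho(t)}{t-z}+\int_{|t|>1}\Big(\frac1{t-z}-\frac1t\Big)d\rho(t).
\ee
Here $\beta\in\R$, and $\rho$ is a positive Borel measure with $\int(1+t^2)^{-1}d\rho<\infty$. Every parabolic self-map of the disc or of the half-plane is conjugate to a map of this form. All orbits $z_n=x_n+\I y_n$ tend to $\infty$. The way in which they do so is classified by three alternatives, none of which depends on $z_0$:
\begin{itemize}
\item[1)] the convergence is \emph{nontangential}, $\sup_n|x_n|/y_n<\infty$, or it is not;
\item[2)] the \emph{hyperbolic step} $\lim_n d(z_n,z_{n+1})$ is positive or zero;
\item[3)] the \emph{Blaschke condition} $\sum_n y_n/|z_n|^2<\infty$ holds or fails.
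\end{itemize}
This leads to the following problem: \emph{how can these alternatives be decided from $m$, without iterating $f$?}

The first question is a part of the slope problem, which goes back to Wolff \cite{Wo} and Valiron \cite{Va}. Maps with positive step converge tangentially \cite{Po}. For maps with zero step, the cluster set of $\arg z_n$ can be any closed subinterval of $[0,\pi]$, see \cite{CCR2}. Bracci, Contreras, D\'iaz-Madrigal, Gaussier and Zimmer \cite{BCDGZ} characterized nontangential convergence for continuous semigroups, and Bracci and Roth \cite{BR} carried this over to univalent maps. These criteria describe the shape of the Koenigs domain, so they presuppose a solution of the Abel equation for $f$.

The second alternative was introduced by Pommerenke and Baker \cite{Po, BP}, and it determines the linear model of $f$. It was decided for compactly supported $\rho$ by Aaronson (see \cite[Chapter 6]{Aa97}), and under regularity assumptions at the fixed point in \cite{BS, CDP}. The strongest result known to us is due to Contreras, Cruz-Zamorano and Rodr\'iguez-Piazza \cite{CCR1} (see also \cite{Cr}). It settles \emph{the integrable case}
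\be\label{eq:int}
\int_\R\frac{d\rho(t)}{1+|t|}<\infty
\ee
and some special classes beyond it, such as symmetric measures and measures on a half-line.

The third question comes from infinite ergodic theory. If $f$ is inner, then its boundary map is conservative exactly when the Blaschke condition fails \cite{Aa78, DM} (see also \cite{BMS}). Aaronson treated compactly supported $\rho$ and odd maps \cite{Aa78, Aa97}. Further sufficient conditions for conservativity were found by Wang \cite{Wa} and by Bara\'nski, Fagella, Jarque and Karpi\'nska \cite{BFJK}. For none of the three questions are we aware of a criterion in terms of $m$ that covers all parabolic maps.

We obtain such criteria by borrowing an idea from the spectral theory of Sturm--Liouville operators. Everitt's test for the HELP inequality involves a Weyl function in a whole sector. Kostenko \cite{Ko} observed that one ray is enough. The reason is that a Herglotz function changes by at most a multiple of its own imaginary part when the argument moves a bounded hyperbolic distance. Everything is then decided by the comparison of $\re m(\I y)$ with $\im m(\I y)$. Their ratio, in turn, is bounded exactly when a composition $R\circ W^{-1}$ of two distribution functions is positively increasing. This idea suits \eqref{eq:iter} because
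\[
\im m(z_n)=y_{n+1}-y_n .
\]
Errors which are multiples of $\im m$ can therefore be summed along an orbit, even when the orbit runs far from the imaginary axis.

The paper is arranged as follows. Section \ref{sec:pre} contains estimates for $m$ and the facts on iteration that we quote. In Section \ref{sec:slope} we prove (Theorem \ref{th:slope}) that \emph{the orbits converge nontangentially if and only if there are $\kappa\in(0,1)$ and $C>0$ such that}
\be\label{eq:I_slope}
\Big|\int_s^r\Big(\frac2\pi\arg m(\I y)-1\Big)\frac{dy}{y}\Big|\le\kappa\log\frac{r\,|m(\I s)|}{s\,|m(\I r)|}+C,\qquad (1\le s\le r).
\ee
Equivalently, $E_+\circ E_-^{-1}$ and $E_-\circ E_+^{-1}$ are positively increasing, where $E_\pm$ are built from the boundary phase of $m$. For the Weyl function of a string this reduces to the high-energy part of the criterion in \cite{Ko} (Remark \ref{rem:help}). We do not determine the cluster set of $\arg z_n$ itself.

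Section \ref{sec:step} deals with the hyperbolic step. Theorem \ref{th:step} gives a criterion on the imaginary axis. In terms of $\rho$ it says (Corollary \ref{cor:step}): \emph{if \eqref{eq:int} fails, then the step is positive if and only if one of the two integrals}
\be\label{eq:J}
J_\pm=\int_{(1,\infty)}\frac{d\rho_\pm(t)}{(1+M_\mp(t))^2},\qquad M_\pm(x)=\int_{(1,\infty)}\frac{\min(x,t)}{t^2}\,d\rho_\pm(t),
\ee
\emph{is finite}. Here $\rho_\pm(\omega)=\rho(\pm\omega)$ for Borel sets $\omega\subseteq(1,\infty)$. The form of this test recalls Erickson's test for random walks with undefined mean \cite{Er}.

In Section \ref{sec:bl} we show (Theorem \ref{th:bl}) that \emph{the Blaschke condition holds if and only if}
\be\label{eq:I_bl}
\int_1^\infty\frac{\im m(\I y)}{|m(\I y)|^2}\,\frac{dy}{y}<\infty.
\ee
This is a counterpart of the Chung--Fuchs recurrence criterion \cite{CF} in the form given to it by Ornstein \cite{Or}. Section \ref{sec:inner} applies the last two results to inner functions and contains examples. Positively increasing functions are discussed in Appendix \ref{ap:pi}.

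\smallskip
{\bf Notation.} $\C_+$ is the open upper half-plane, and $d$ is the hyperbolic distance on it with line element $|dz|/\im z$. A Herglotz function is a holomorphic map $\C_+\to\C_+\cup\R$, and its argument is taken in $[0,\pi]$. We write $f^n$ for the $n$-th iterate of $f$. The letters $c,C$ denote positive constants which may depend on $m$ and may change from line to line. The relation $a\asymp b$ means $cb\le a\le Cb$.

\section{Herglotz functions and their iterates}\label{sec:pre}

\subsection{The basic estimate}
Part (i) of the next lemma is the invariant form of the estimate used in \cite[\S3.2]{Ko}.

\begin{lemma}\label{lem:basic}
Let $d(z,w)\le\delta$, and let $\zeta$ lie on the Euclidean segment $[z,w]$. Then $d(z,\zeta)\le\delta$, and
\begin{itemize}
\item[(i)] $|g(\zeta)-g(z)|\le(\E^\delta-1)\im g(z)$ for every Herglotz function $g$;
\item[(ii)] $\E^{-\delta}h(z)\le h(\zeta)\le\E^\delta h(z)$ for every harmonic function $h\ge0$ on $\C_+$;
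\item[(iii)] $\E^{-\delta}|t-z|\le|t-\zeta|\le\E^\delta|t-z|$ for every $t\in\R$.
\end{itemize}
Moreover, $d(z,z+\omega)\le|\omega|/\im z$ whenever $\im\omega\ge0$.
\end{lemma}

\begin{proof}
The hyperbolic disc of radius $\delta$ about $x+\I y$ is the Euclidean disc of radius $y\sinh\delta$ about $x+\I y\cosh\delta$. It is convex, and its points are within $(\E^\delta-1)y$ of $x+\I y$. Thus (i) follows from the Schwarz--Pick lemma. Part (ii) is Harnack's inequality. Part (iii) follows from (i) with $g(z)=z$ and from the symmetry between $z$ and $\zeta$. The last claim is obtained by estimating the hyperbolic length of the segment.
\end{proof}

\subsection{Estimates in terms of the measure}
With $M_\pm$ as in \eqref{eq:J}, put
\[
B=1+M_++M_-,\qquad H(y)=\int_\R\frac{y\,d\rho(t)}{\max(t^2,y^2)},\qquad N_\pm(z)=\int_{(1,\infty)}\frac{z\,d\rho_\pm(t)}{t(t+z)}.
\]
The function $B$ is concave, nondecreasing and Lipschitz on $[0,\infty)$, and $B(x)/x$ decreases to $0$. It is bounded exactly in the integrable case \eqref{eq:int}. In this case
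\be\label{eq:gamma}
m(z)=\gamma+\int_\R\frac{d\rho(t)}{t-z},\qquad \gamma:=\beta+M_-(\infty)-M_+(\infty)=\lim_{y\to\infty}m(\I y).
\ee
In general, we have $\frac12M_\pm(x)\le N_\pm(x)\le M_\pm(x)$ for $x>0$, and
\be\label{eq:split}
m(z)=\beta+\int_{|t|\le1}\frac{d\rho(t)}{t-z}+N_-(z)-N_+(-z).
\ee

\begin{lemma}\label{lem:rho}
{\rm(i)} If $y\ge1$, then
\begin{gather}
\tfrac12H(y)\le\im m(\I y)\le H(y),\qquad |\re m(\I y)-\beta-M_-(y)+M_+(y)|\le H(y),\label{eq:ax1}\\
|m(\I y)|\le CB(y),\qquad \re m(\I y)+\im m(\I y)\ge\tfrac12M_-(y)-2M_+(y)-C.\label{eq:ax2}
\end{gather}
{\rm(ii)} If $x\ge2$ and $0<y\le x$, then
\be\label{eq:off}
|m(x+\I y)-N_-(x)|\le C+\frac yxN_-(x)+3M_+(x)+\frac{3\rho((x/2,2x))}{y}.
\ee
\end{lemma}

\begin{proof}
(i) We have $\im m(\I y)=\int y(t^2+y^2)^{-1}d\rho$. Together with \eqref{eq:split}, the inequalities
\[
\frac{|t|}{t^2+y^2}\le\frac1y,\qquad \Big|\frac{y^2}{t(t^2+y^2)}-\frac{\min(y,t)}{t^2}\Big|\le\frac{y}{\max(t^2,y^2)}\quad(t>1)
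\]
give \eqref{eq:ax1}. For \eqref{eq:ax2}, note that $|N_\pm(\mp\I y)|\le M_\pm(y)$ and
\[
\re N_-(\I y)+\im N_-(\I y)=\int_{(1,\infty)}\frac{y(y+t)}{t(t^2+y^2)}\,d\rho_-(t)\ge N_-(y).
\]

(ii) Let $z=x+\I y$. The first two terms in \eqref{eq:split} are bounded. Next,
\[
|N_-(z)-N_-(x)|\le y\int(t+x)^{-2}d\rho_-\le \frac yxN_-(x).
\]
Finally, $|z|/(t|t-z|)$ is at most $3/y$ for $t\in(x/2,2x)$, and at most $3\min(x,t)/t^2$ for all other $t>1$.
\end{proof}

\subsection{Estimates in terms of the phase}
The boundary phase $\xi(t)=\frac1\pi\arg m(t+\I0)\in[0,1]$ exists a.e. By the exponential representation \cite{AD},
\[
\log m(z)=c_0+\int_\R\Big(\frac1{t-z}-\frac t{1+t^2}\Big)\xi(t)\,dt,\qquad c_0\in\R.
\]
For $t>0$ put $\xi_+(t)=\xi(t)$ and $\xi_-(t)=1-\xi(-t)$. Subtracting the representation of $\log z$, we get
\be\label{eq:exp}
\log\frac{m(z)}z=c_0+\sum_\pm\int_0^\infty\Big(\frac1{t\mp z}-\frac t{1+t^2}\Big)\xi_\pm(t)\,dt.
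\ee
In particular,
\be\label{eq:alpha}
\arg m(z)-\arg z=\alpha_+(z)-\alpha_-(z),\qquad \alpha_\pm(z):=\int_0^\infty\frac{\im z}{|t\mp z|^2}\,\xi_\pm(t)\,dt,
\ee
and $\alpha_\pm$ are nonnegative harmonic functions. For $1\le s\le r$ define
\be\label{eq:X}
X_\pm(s,r)=\int_s^r\xi_\pm(t)\frac{dt}t,\qquad E_\pm(r)=\exp X_\pm(1,r).
\ee

\begin{lemma}\label{lem:xi}
Uniformly in $1\le s\le r$,
\begin{align}
\int_s^r\alpha_\pm(\I y)\frac{dy}y&=\frac\pi2X_\pm(s,r)+O(1),\label{eq:xi1}\\
\log\frac r{|m(\I r)|}&=X_+(1,r)+X_-(1,r)+O(1).\label{eq:xi2}
\end{align}
\end{lemma}

\begin{proof}
The left side of \eqref{eq:xi1} equals $\int_0^\infty(\arctan\frac rt-\arctan\frac st)\,\xi_\pm(t)\,dt/t$. By \eqref{eq:exp}, the left side of \eqref{eq:xi2} equals
\[
-c_0+\int_0^\infty\Big(\frac{r^2}{t^2+r^2}-\frac1{t^2+1}\Big)(\xi_+(t)+\xi_-(t))\frac{dt}t .
\]
Both $\frac2\pi\arctan\frac rt$ and $\frac{r^2}{t^2+r^2}$ differ from the indicator of $(0,r)$ by functions whose norms in $L^1(dt/t)$ are finite and independent of $r$.
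\end{proof}

\subsection{Orbits}
The sequence $y_n$ is nondecreasing. By the Schwarz--Pick lemma, $d(z_n,z_{n+1})$ is nonincreasing, and any two orbits stay within a bounded hyperbolic distance of each other. The only other facts on iteration that we need are the following.

\begin{theorem}[Denjoy--Wolff; \cite{Po, BP}]\label{th:known}
Let $f$ be given by \eqref{eq:iter}, \eqref{eq:m}. Then:
\begin{itemize}
\item[(i)] $z_n\to\infty$ and $y_{n+1}/y_n\to1$;
\item[(ii)] the limit $b=\lim(x_{n+1}-x_n)/y_n$ exists and is finite; it vanishes if and only if $d(z_n,z_{n+1})\to0$, and this property does not depend on $z_0$;
\item[(iii)] if $b=0$ and $z_0=\I$, then $(f^n(w)-z_n)/(z_{n+1}-z_n)$ has a finite limit for every $w\in\C_+$.
\end{itemize}
\end{theorem}

If $b>0$, then $x_n\to+\infty$ and $(y_{n+1}-y_n)/(x_{n+1}-x_n)\to0$. Hence $\arg z_n\to0$. Similarly, $\arg z_n\to\pi$ if $b<0$. So the sign of $b$ is also independent of $z_0$.

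The \emph{reflection} $m(z)\mapsto-\overline{m(-\bar z)}$ reflects the orbits in the imaginary axis. It changes the sign of $\beta$ and interchanges $\rho_+$ with $\rho_-$ and $\xi_+$ with $\xi_-$.

\section{Nontangential convergence}\label{sec:slope}

\subsection{The criterion}
The definition of a positively increasing function is recalled in Appendix \ref{ap:pi}.

\begin{theorem}\label{th:slope}
Let $f$ be given by \eqref{eq:iter}, \eqref{eq:m}. The following are equivalent:
\begin{itemize}
\item[(i)] the orbits of $f$ tend to $\infty$ nontangentially;
\item[(ii)] \eqref{eq:I_slope} holds with some $\kappa\in(0,1)$ and $C>0$;
\item[(iii)] the functions $E_\pm$ in \eqref{eq:X} are unbounded, and both $E_+\circ E_-^{-1}$ and $E_-\circ E_+^{-1}$ are positively increasing at $\infty$.
\end{itemize}
\end{theorem}

We shall compare each statement with the following condition: there is $K>1$ such that, for all $1\le s\le r$,
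\be\label{eq:K}
X_-(s,r)\le K(X_+(s,r)+1),\qquad X_+(s,r)\le K(X_-(s,r)+1).
\ee
The proof rests on three lemmas. In all of them $z_0=\I$ and $\delta_0=d(z_0,z_1)$.

\begin{lemma}\label{lem:ratio}
If $|x_n|\le Ay_n$ for all $n$, then $|\re m(z_n)|\le C\im m(z_n)$ for all $n$.
\end{lemma}

\begin{proof}
Here $y_n\to\infty$. Fix $n$, and let $N$ be the first index with $y_N>2y_n$. The points $z_k/y_n$ with $n\le k<N$ lie in the rectangle $[-2A,2A]\times[1,2]$. Let $\delta$ be its hyperbolic diameter. By Lemma \ref{lem:basic},
\begin{align*}
y_N-y_n&\le(N-n)\,\E^\delta\im m(z_n),\\
|x_N-x_n|&\ge(N-n)\big(|\re m(z_n)|-\E^\delta\im m(z_n)\big).
\end{align*}
On the other hand, $|x_N-x_n|\le A(y_N+y_n)\le3A(y_N-y_n)$. So the claim holds with $C=(3A+1)\E^\delta$.
\end{proof}

\begin{lemma}\label{lem:nec}
If the orbits converge nontangentially, then \eqref{eq:K} holds.
\end{lemma}

\begin{proof}
Put $u_n=x_n/y_n=\cot\arg z_n$. Then
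\[
u_{n+1}-u_n=\frac{y_{n+1}-y_n}{y_{n+1}}\big(\cot\arg m(z_n)-\cot\arg z_n\big).
\]
By Lemma \ref{lem:ratio}, both arguments stay in a compact subset of $(0,\pi)$. By \eqref{eq:alpha} and the mean value theorem, the difference of the cotangents equals $c_n(\alpha_-(z_n)-\alpha_+(z_n))$ with $1\le c_n\le C$.

We have $y_{n+1}\le\E^{\delta_0}y_n$, and the points $\I y$ with $y_n\le y\le y_{n+1}$ are within a bounded hyperbolic distance of $z_n$. Hence Lemma \ref{lem:basic}(ii) gives
\[
u_{n+1}-u_n\ge\int_{y_n}^{y_{n+1}}\big(c\,\alpha_-(\I y)-C\alpha_+(\I y)\big)\frac{dy}y.
\]
Sum over $j\le n<k$, and use \eqref{eq:xi1} and the boundedness of $u_n$. This gives the first inequality in \eqref{eq:K} for $s=y_j$ and $r=y_k$. It extends to all $1\le s\le r$, because $y_0=1$, $y_n\to\infty$ and $X_\pm(y_n,y_{n+1})\le\delta_0$. The second inequality follows by reflection.
\end{proof}

\begin{lemma}\label{lem:suf}
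If the first inequality in \eqref{eq:K} holds, then $\sup_nx_n/y_n<\infty$.
\end{lemma}

\begin{proof}
Since $y_n\ge1$, we may assume that $\sup x_n=+\infty$. Consider the polygonal line with vertices $z_0,z_1,\dots$. For $x>0$ let $\zeta(x)=x+\I Y(x)$ be its first point with real part $x$. The function $Y\ge1$ is nondecreasing, left-continuous and piecewise linear, with finitely many pieces on each bounded interval. Put $\Theta(x)=Y(x)/x$. If $x_n>0$, then $y_n\ge Y(x_n)$. So it suffices to bound $\Theta$ from below.

1) \emph{A differential inequality.} Let $x$ be interior to a linear piece, and assume that $\Theta(x)\le\varepsilon_0:=\E^{-\delta_0}/4$. Then $\zeta(x)\in[z_n,z_{n+1}]$ for some $n$ with $\re m(z_n)>0$. Put $\alpha=\arg m(z_n)-\arg z_n$. The quantity $\im(m(z_n)\bar\zeta)$ is constant for $\zeta$ in this segment, so
\[
x\Theta'(x)=\frac{\im(m(z_n)\bar z_n)}{x\re m(z_n)}=\frac{|z_n|}{x}\,\frac{\sin\alpha}{\cos\arg m(z_n)}.
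\]
By Lemma \ref{lem:basic}, $|z_n-x|\le\E^{\delta_0}Y(x)\le x/4$. Thus $\frac34\le|z_n|/x\le\frac54$ and $\arg z_n<\pi/4$. If $\alpha\ge0$, then $\alpha<\pi/2$, and $x\Theta'\ge\alpha/3$. If $\alpha<0$, then $\arg m(z_n)<\pi/4$, and $x\Theta'\ge2\alpha$. In both cases \eqref{eq:alpha} gives
\[
x\Theta'(x)\ge\tfrac13\alpha_+(z_n)-2\alpha_-(z_n).
\]
Now use Lemma \ref{lem:basic}(ii) to pass from $z_n$ to $\zeta(x)$. Since $|t+\zeta(x)|^2\ge t^2+x^2$ for $t>0$, we have $\alpha_-(\zeta(x))\le\Theta(x)\alpha_-(\I x)$. We obtain
\be\label{eq:ode}
x\Theta'(x)\ge c_1\alpha_+(\zeta(x))-C_1\Theta(x)\alpha_-(\I x),
\ee
where $c_1,C_1>0$ depend only on $\delta_0$.

2) \emph{The gain from $\alpha_+$.} Let $\varepsilon\in(0,\varepsilon_0]$, and suppose that $\Theta(r)<\varepsilon$. Put $s=\sup\{x<r:\Theta(x)\ge\varepsilon\}$. Since $\Theta\ge1$ on $(0,1]$, and $\Theta$ is left-continuous with upward jumps only, we have
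\[
1\le s<r,\qquad \Theta(s+)=\varepsilon,\qquad \Theta<\varepsilon\ \text{ on }(s,r].
\]
For $t\in(s,r/2]$ let $t_1=\inf\{x>t:Y(x)\le x-t\}$. Then $t<t_1\le2t$, because $Y\ge1$ and $Y(2t)\le t$. As $Y$ is monotone, $x-t<Y(x)\le t_1-t$ for $x\in(t,t_1)$. Therefore
\[
\int_s^r\frac{Y(x)}{|t-\zeta(x)|^2}\,\frac{dx}x\ge\int_t^{t_1}\frac{1}{2(t_1-t)}\,\frac{dx}{2t}=\frac1{4t}.
\]
Integration against $\xi_+(t)\,dt$ yields
\be\label{eq:gain}
\int_s^r\alpha_+(\zeta(x))\frac{dx}x\ge\frac14\big(X_+(s,r)-1\big).
\ee
If $r\le2s$, then \eqref{eq:gain} is trivial.

3) \emph{Conclusion.} Write $X_\pm=X_\pm(s,r)$. By \eqref{eq:xi1}, $\int_s^r\alpha_-(\I x)\,dx/x\le C_2(X_-+1)$. Integrate \eqref{eq:ode} against $dx/x$ over $(s,r)$. The jumps of $\Theta$ are positive, so \eqref{eq:gain} and \eqref{eq:K} give
\[
0>\Theta(r)-\Theta(s+)\ge\frac{c_1}4(X_+-1)-\varepsilon C_1C_2(K+1)(X_++1).
\]
Fix $\varepsilon$ so small that $\varepsilon C_1C_2(K+1)\le c_1/8$. Then $X_+\le3$, and hence $X_-\le4K$. Finally, \eqref{eq:ode} implies $x(\log\Theta)'\ge-C_1\alpha_-(\I x)$ on $(s,r)$. Thus
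\[
\Theta(r)\ge\varepsilon\exp\big(-C_1C_2(4K+1)\big),
\]
and this bound does not depend on $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:slope}]
By Lemma \ref{lem:nec}, Lemma \ref{lem:suf} and the reflection of the latter, (i) is equivalent to \eqref{eq:K}.

By \eqref{eq:alpha} and Lemma \ref{lem:xi}, (ii) says that
\[
|X_+(s,r)-X_-(s,r)|\le\kappa\big(X_+(s,r)+X_-(s,r)\big)+C,\qquad(1\le s\le r).
\]
Up to the value of the additive constant, this is \eqref{eq:K} with $K=(1+\kappa)/(1-\kappa)$.

Since $m(\I r)=o(r)$, formula \eqref{eq:xi2} shows that $E_+E_-$ is unbounded. So \eqref{eq:K} forces both $E_+$ and $E_-$ to be unbounded. The equivalence of \eqref{eq:K} and (iii) now follows from Lemma \ref{lem:pi}.
\end{proof}

\subsection{Connection with the HELP inequality}

\begin{remark}\label{rem:help}
Let $m$ be a Stieltjes function, for instance the Neumann $m$-function of a string with distribution functions $R$ and $W$ as in \cite[\S2]{Ko}. Then $m>0$ on $(-\infty,0)$, so $\xi_-\equiv1$ and $\alpha_+(\I y)=\arg m(\I y)$. The second inequality in \eqref{eq:K} is automatic. By \eqref{eq:xi1}, the first one reads
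\[
\int_s^r\arg m(\I y)\frac{dy}y\ge c\log\frac rs-C .
\]
Harnack's inequality gives $\arg m(\I y)\le\frac ys\arg m(\I s)$ for $y\ge s$. Hence this condition holds if and only if $\inf_{y>1}\arg m(\I y)>0$. Thus \emph{the orbits of $z+m(z)$ converge nontangentially exactly when}
\[
\sup_{y>1}\frac{\re m(\I y)}{\im m(\I y)}<\infty.
\]
This is the high-energy part of Kostenko's criterion for the HELP inequality. By \cite[\S2.2]{Ko}, it means that $R\circ W^{-1}$ is positively increasing at $0$.

For general $m$, boundedness of $|\re m(\I y)|/\im m(\I y)$ on $(1,\infty)$ remains necessary, by Lemmas \ref{lem:ratio} and \ref{lem:basic}. It is no longer sufficient, since $m(z)=\sqrt z$ violates \eqref{eq:I_slope}.
\end{remark}

\section{The hyperbolic step}\label{sec:step}

\subsection{The criterion}
Recall that $b$ is the limit from Theorem \ref{th:known}(ii), and that $J_\pm$ and $\gamma$ are given by \eqref{eq:J} and \eqref{eq:gamma}.

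\begin{theorem}\label{th:step}
Let $f$ be given by \eqref{eq:iter}, \eqref{eq:m}. The following are equivalent:
\begin{itemize}
\item[(i)] $b>0$, that is, the hyperbolic step is positive and $\arg z_n\to0$;
\item[(ii)] $\displaystyle\liminf_{y\to\infty}\big(\re m(\I y)+\im m(\I y)\big)>0$ and $\displaystyle\int_{(1,\infty)}\frac{d\rho(t)}{|m(\I t)|^2}<\infty$;
\item[(iii)] $J_+<\infty$, and either \eqref{eq:int} fails, or it holds and $\gamma>0$.
\end{itemize}
\end{theorem}

Applying this also to the reflected function, we obtain the following classification. Its first part is the known case \cite{CCR1}.

\begin{corollary}\label{cor:step}
\begin{itemize}
\item[(i)] If \eqref{eq:int} holds, then the step is positive if and only if either $\gamma>0$ and $\rho_+$ is finite, or $\gamma<0$ and $\rho_-$ is finite.
\item[(ii)] If \eqref{eq:int} fails, then the step is positive if and only if $\min(J_+,J_-)<\infty$.
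\end{itemize}
\end{corollary}

We need two preparatory lemmas. The first one measures the loss in the Schwarz--Pick inequality at each step. Summing such losses along an orbit is a known device, see \cite{BEFRS}. For $z=x+\I y$ put
\[
S(z)=\frac{|m(z)|}{\sqrt{y\,\im f(z)}}=2\sinh\frac{d(z,f(z))}2,\qquad D(z)=y^2\int_\R\frac{d\rho(t)}{|t-z|^4}.
\]

\begin{lemma}\label{lem:dist}
If $d(z,f(z))\le\delta$, then
\[
1-\frac{S(f(z))^2}{S(z)^2}\asymp D(z),
\]
with constants that depend only on $\delta$.
\end{lemma}

\begin{proof}
Let $w=f(z)$. Consider $\phi(t)=(t-w)^{-1}$ and $\psi(t)=(t-\bar z)^{-1}$ as elements of $L^2(\rho)$. Then
\[
\frac{f(w)-f(z)}{w-z}=1+(\phi,\psi),\qquad\frac{\im f(w)}{\im w}=1+\|\phi\|^2,\qquad\frac{\im f(z)}{\im z}=1+\|\psi\|^2 .
\]
Consequently,
\[
1-\frac{S(w)^2}{S(z)^2}=1-\frac{|1+(\phi,\psi)|^2}{(1+\|\phi\|^2)(1+\|\psi\|^2)}=\frac{\|\phi-\psi\|^2+G}{(1+\|\phi\|^2)(1+\|\psi\|^2)},
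\]
where $G$ is the Gram determinant of $\phi,\psi$. It equals that of $\phi-\psi,\psi$, so $0\le G\le\|\psi\|^2\|\phi-\psi\|^2$. Both factors in the denominator lie in $[1,\E^\delta]$. Finally, Lemma \ref{lem:basic} gives
\[
\|\phi-\psi\|^2=|w-\bar z|^2\int_\R\frac{d\rho(t)}{|t-w|^2|t-z|^2}\asymp D(z).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:tail}
Assume that $\int B^{-2}d\rho_+<\infty$. Then $J_+<\infty$. Moreover:
\begin{itemize}
\item[(i)] if $B$ is unbounded, then $M_+(x)=o(B(x))$ as $x\to\infty$;
\item[(ii)] if $B$ is bounded, then $\rho_+$ is finite, and for each $\eta>0$ we have $m(x+\I y)\to\gamma$ as $x\to+\infty$, uniformly in $y\ge\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $B(t)$ is nondecreasing and $B(t)/t$ is nonincreasing,
\[
\frac{\min(x,t)}{t^2}B(t)^2\le B(1)\min\big(B(t),B(x)\big),\qquad(t>1,\ x>0).
\]
Therefore
\[
\frac{M_+(x)}{B(x)}\le B(1)\int_{(1,\infty)}\min\Big(1,\frac{B(t)}{B(x)}\Big)\frac{d\rho_+(t)}{B(t)^2},
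\]
and (i) follows by dominated convergence. Part (ii) follows from \eqref{eq:gamma}, again by dominated convergence. In both cases $B\asymp1+M_-$, so $J_+<\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{th:step}}
Note first that $J_+<\infty$ implies $\int B^{-2}d\rho_+<\infty$. So Lemma \ref{lem:tail} applies whenever (iii) holds.

\smallskip
(ii)$\Leftrightarrow$(iii). In the integrable case $m(\I y)\to\gamma$. Both statements then say that $\gamma>0$ and $\rho_+$ is finite. Let $B$ be unbounded. If (ii) holds, then $\int B^{-2}d\rho_+<\infty$ by \eqref{eq:ax2}, and Lemma \ref{lem:tail} gives (iii). If (iii) holds, then Lemma \ref{lem:tail}(i) and \eqref{eq:ax2} give $\re m(\I y)+\im m(\I y)\ge cB(y)$ for large $y$. This implies (ii), because $m$ has no zeros.

\smallskip
(i)$\Rightarrow$(iii). Let $z_0=\I$. The numbers $S(z_n)$ decrease to a positive limit. By Lemma \ref{lem:dist}, $\sum D(z_n)<\infty$. Choose $n_0$ so that
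\[
\tfrac b2y_n\le x_{n+1}-x_n\le2by_n,\qquad x_n\ge\max(2,y_n),\qquad(n\ge n_0).
\]
For these $n$ put $Y(x)=y_n$ on $[x_n,x_{n+1})$. Then $Y$ is nondecreasing and $Y(x)\le x$. For $t\in[x_n,x_{n+1})$ we have $|t-z_n|\le(1+2b)y_n$. Hence
\be\label{eq:Y}
\int_{[x_{n_0},\infty)}\frac{d\rho(t)}{Y(t)^2}\le C\sum_nD(z_n)<\infty.
\ee
In particular, $\rho((x/2,2x))=o(Y(2x)^2)$ as $x\to\infty$. Now \eqref{eq:off} gives
\[
\tfrac b2y_n\le|m(z_n)|\le CB(x_n)+\frac{o(Y(2x_n)^2)}{y_n}.
\]
Solving this quadratic inequality, we find $y_n\le CB(x_n)+o(Y(2x_n))$. So, for all large $x$,
\[
Y(x)\le CB(x)+\tfrac14Y(2x).
\]
Iterate this, using $B(2^kx)\le2^kB(x)$ and $Y(2^kx)\le2^kx$. The result is $Y(x)\le2CB(x)$. By \eqref{eq:Y} and Lemma \ref{lem:tail}, $J_+<\infty$. If $B$ is bounded, then Lemma \ref{lem:tail}(ii) also gives $\gamma=\lim\re m(z_n)\ge b/2>0$.

\smallskip
(iii)$\Rightarrow$(i). Put $P=N_-$ if $B$ is unbounded, and $P\equiv\gamma$ otherwise. In both cases $P$ is nondecreasing, $P(x)/x$ decreases to $0$, and $P(x)\asymp B(x)$ for large $x$. For $\lambda>1$ and large $R$ let
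\[
\Omega_\lambda=\{x+\I y:\ x\ge R,\ \lambda^{-1}\le y/P(x)\le\lambda\}.
\]
In the rest of the proof $o(1)$ refers to $R\to\infty$, and it is uniform in all other variables. We claim that
\be\label{eq:P}
m(z)=(1+o(1))P(x),\qquad(z=x+\I y\in\Omega_3).
\ee
For bounded $B$ this is Lemma \ref{lem:tail}(ii). For unbounded $B$ it follows from \eqref{eq:off}, Lemma \ref{lem:tail}(i) and the estimate
\[
\rho((x/2,2x))\le4B(x)^2\int_{(x/2,\infty)}B^{-2}d\rho_+ .
\]
By \eqref{eq:P}, for $z\in\Omega_3$ we have $\im f(z)=(1+o(1))y$, $P(\re f(z))=(1+o(1))P(x)$, and
\be\label{eq:S}
S(z)=(1+o(1))P(x)/y.
\ee
In particular, $f(\Omega_2)\subseteq\Omega_3$ for large $R$.

Take $z_0=R+\I P(R)$. Then $S(z_0)=1+o(1)$, so the constants in Lemma \ref{lem:dist} are absolute along this orbit. We show by induction that the orbit stays in $\Omega_2$.

Suppose that $z_0,\dots,z_n\in\Omega_2$. For $k\le n$ we have $x_{k+1}-x_k\asymp y_k\asymp B(x_k)$. Thus $|t-x|+B(x)\le C|t-z_k|$ for $x\in[x_k,x_{k+1}]$ and $t\in\R$. Since $D(z_k)\le y_k\int|t-z_k|^{-3}d\rho$, it follows that
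\be\label{eq:sumD}
\sum_{k=0}^nD(z_k)\le C\int_R^\infty\!\!\int_\R\frac{d\rho(t)\,dx}{(|t-x|+B(x))^3}.
\ee
The double integral is finite for $R=2$. Indeed, for $t\le1$ the integral in $x$ is at most $(2-t)^{-2}$. For $t>1$ it is at most $CB(t)^{-2}$, because $B$ is Lipschitz and hence $|t-x|+B(x)\ge c(|t-x|+B(t))$.

So the right side of \eqref{eq:sumD} is $o(1)$. By Lemma \ref{lem:dist},
\[
1\ge\frac{S(z_{n+1})^2}{S(z_0)^2}\ge1-C\sum_{k=0}^nD(z_k)=1-o(1).
\]
As $z_{n+1}\in\Omega_3$, formula \eqref{eq:S} gives $y_{n+1}/P(x_{n+1})=1+o(1)$. Hence $z_{n+1}\in\Omega_2$ once $R$ exceeds a bound that does not depend on $n$. This completes the induction. By \eqref{eq:P}, $(x_{n+1}-x_n)/y_n\ge1/3$ for all $n$, and so $b>0$.\qed

\section{The Blaschke condition}\label{sec:bl}

By Lemma \ref{lem:basic}(ii), the convergence of $\sum y_n/|z_n|^2=\sum\im(-1/z_n)$ does not depend on $z_0$. In the disc model it is the condition $\sum(1-|f^n(0)|)<\infty$.

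\begin{theorem}\label{th:bl}
Let $f$ be given by \eqref{eq:iter}, \eqref{eq:m}. The following are equivalent:
\begin{itemize}
\item[(i)] the orbits of $f$ satisfy the Blaschke condition;
\item[(ii)] the integral \eqref{eq:I_bl} is finite;
\item[(iii)] $\displaystyle\int_1^\infty\frac{H(y)}{H(y)^2+(\beta+M_-(y)-M_+(y))^2}\,\frac{dy}y<\infty$.
\end{itemize}
\end{theorem}

Introduce the Herglotz function $q=-1/m$ and the harmonic function
\[
u(z)=\im\int_\I^z\frac{q(\zeta)}\zeta\,d\zeta,\qquad z\in\C_+.
\]
Then $u(\I a)=\int_1^a\im q(\I y)\,dy/y$ is nondecreasing in $a\ge1$, and its limit is the integral \eqref{eq:I_bl}. The next lemma shows that the increments of $u$ along an orbit are comparable to the terms of the Blaschke series, up to a summable error.

\begin{lemma}\label{lem:u}
Let $a\ge1$ and $w_n=f^n(\I a)$. There are numbers $g_n\asymp\im(-1/w_n)$ such that
\[
\Big|u(w_N)-u(\I a)-\sum_{n<N}g_n\Big|\le C,\qquad(N\ge1).
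\]
All constants are independent of $a$, $n$ and $N$.
\end{lemma}

\begin{proof}
We have $d(w_n,w_{n+1})\le d(w_0,w_1)\le|m(\I a)|/a\le C$. By Lemma \ref{lem:basic}(i), there is $k_0$, independent of $a$ and $n$, with $|m(w_n)|\le k_0\im w_n$.

Fix $n$. Write $w=w_n$, $v=\im w$, and $\zeta_\tau=w+\tau m(w)$ for $\tau\in[0,1]$. Then $d(w,\zeta_\tau)\le|m(w)|/v\le k_0$. Apply Lemma \ref{lem:basic}(i) to $q$:
\[
|m(w)q(\zeta_\tau)+1|=|m(w)|\,|q(\zeta_\tau)-q(w)|\le\E^{k_0}\frac{|m(w)|^2}{v}\im q(w)=\E^{k_0}\frac{\im m(w)}{v}.
\]
Therefore
\[
u(w_{n+1})-u(w_n)=\im\int_0^1\frac{m(w)q(\zeta_\tau)}{\zeta_\tau}\,d\tau=g_n+e_n,\qquad g_n:=\int_0^1\im\frac{-1}{\zeta_\tau}\,d\tau.
\]
Since $|\zeta_\tau|\ge v$, the error satisfies
\[
|e_n|\le\E^{k_0}\frac{\im m(w)}{v^2}\le\E^{k_0}(1+k_0)\Big(\frac1{\im w_n}-\frac1{\im w_{n+1}}\Big).
\]
These bounds telescope. Finally, $g_n\asymp\im(-1/w_n)$ by Lemma \ref{lem:basic}(ii).
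\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bl}]
The equivalence of (ii) and (iii) follows from \eqref{eq:ax1}. Let $z_0=\I$.

(i)$\Rightarrow$(ii). By Lemma \ref{lem:u} with $a=1$, $\sup_nu(z_n)<\infty$. Fix $a>1$ and put $w_n=f^n(\I a)$. Then $d(z_n,w_n)\le\log a$.

The ratio $|w_n-z_n|/|m(z_n)|$ is bounded in $n$. For zero step this is Theorem \ref{th:known}(iii). For positive step it holds because $|w_n-z_n|\le ay_n$ and $|m(z_n)|\ge cy_n$. On the segment $[z_n,w_n]$ we have $|q(\zeta)|\le a/|m(z_n)|$ and $|\zeta|\ge|z_n|/a$, by Lemma \ref{lem:basic}. Hence
\[
|u(w_n)-u(z_n)|\le\frac{a^2|w_n-z_n|}{|m(z_n)|\,|z_n|}\to0,\qquad n\to\infty.
\]
By Lemma \ref{lem:u}, $u(\I a)\le u(w_N)+C$ for all $N$. Letting $N\to\infty$, we get $u(\I a)\le\sup_nu(z_n)+C$. This bound does not depend on $a$, which proves (ii).

(ii)$\Rightarrow$(i). Let $\sigma$ be the representing measure of $q$. Since
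\[
\int_1^\infty\frac{dy}{t^2+y^2}\asymp\frac1{1+|t|},
\]
condition (ii) means that $q$ has no linear term and $\int(1+|t|)^{-1}d\sigma<\infty$. Thus
\be\label{eq:q}
q(z)=q_\infty+\int_\R\frac{d\sigma(t)}{t-z},\qquad q_\infty\in\R,
\ee
and
\[
u(z)=q_\infty\Big(\arg z-\frac\pi2\Big)+\int_\R\Big(\im\int_\I^z\frac{d\zeta}{\zeta(t-\zeta)}\Big)d\sigma(t).
\]
Let $\im z\ge1$. For $|t|\ge1$ the inner expression equals $t^{-1}[\arg\zeta-\arg(\zeta-t)]_\I^z$, so its modulus is at most $2\pi/|t|$. For $|t|<1$ integrate first vertically and then horizontally. The two parts are bounded by $1$ and, by the Cauchy--Schwarz inequality, by $\pi$. So $u$ is bounded on $\{\im z\ge1\}$. Lemma \ref{lem:u} with $a=1$ now gives (i).
\end{proof}

\begin{corollary}\label{cor:bl}
\begin{itemize}
\item[(i)] If \eqref{eq:int} holds, then the Blaschke condition fails if and only if $\gamma=0$.
\item[(ii)] If \eqref{eq:int} fails, then the Blaschke condition does not depend on $\beta$, and it implies $|m(\I y)|\to\infty$.
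\end{itemize}
\end{corollary}

\begin{proof}
Condition \eqref{eq:int} is equivalent to $\int_1^\infty\im m(\I y)\,dy/y<\infty$. By \eqref{eq:q}, the Blaschke condition implies that $-1/m(\I y)$ has a finite limit $q_\infty$. These two facts and \eqref{eq:I_bl} give (i).

If $q_\infty\ne0$, then \eqref{eq:I_bl} implies \eqref{eq:int}. So in case (ii) the Blaschke condition forces $|m(\I y)|\to\infty$. A change of $\beta$ then does not affect the convergence of \eqref{eq:I_bl}.
\end{proof}

\begin{remark}
The criteria in Theorems \ref{th:slope}(ii), \ref{th:step}(ii) and \ref{th:bl}(ii) do not change when $m$ is multiplied by a positive constant. So all the maps $z+\lambda m(z)$, $\lambda>0$, give the same answers to the three questions.
\end{remark}

\section{On the ergodic properties of inner functions}\label{sec:inner}

Assume that $\rho$ is singular with respect to the Lebesgue measure. Then $f$ is inner, and its boundary map $T(x)=f(x+\I0)$ sends almost every real point to a real point. This map preserves the Lebesgue measure. Apart from the identity, every inner function of $\C_+$ with this property arises in this way \cite{Le}. The ergodic behavior of $T$ is tied to the orbits of $f$ by the following result.

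\begin{theorem}[\cite{Aa78, Aa81, DM}]\label{th:erg}
The map $T$ is totally dissipative if the orbits of $f$ satisfy the Blaschke condition, and it is conservative otherwise. It is exact if the hyperbolic step of $f$ is zero, and it is not ergodic otherwise.
\end{theorem}

Positive step implies the Blaschke condition. Indeed, in this case $x_n$ is eventually monotone, $|x_{n+1}-x_n|\asymp y_n=o(|x_n|)$, and the series can be compared with $\int_1^\infty x^{-2}dx$. So Theorems \ref{th:step} and \ref{th:bl} turn Theorem \ref{th:erg} into an explicit classification.

\begin{corollary}\label{cor:erg}
Let $\rho$ be singular. Exactly one of the following cases occurs:
\begin{itemize}
\item[(i)] the integral \eqref{eq:I_bl} diverges, and $T$ is conservative and exact;
\item[(ii)] the integral \eqref{eq:I_bl} converges, the test for positive step in Corollary \ref{cor:step} fails, and $T$ is totally dissipative and exact;
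\item[(iii)] that test is satisfied, and $T$ is totally dissipative and not ergodic.
\end{itemize}
\end{corollary}

We finish with a family in which \eqref{eq:int} fails, and $\rho$ is in general neither symmetric nor one-sided.

\begin{example}
Let $c_\pm>0$, $0\le a_-<1$ and $a_+\le a_-$. Consider
\[
T(x)=x+\beta+c_+\sum_{k\ge2}k^{a_+}\Big(\frac1{k-x}-\frac1k\Big)+c_-\sum_{k\ge2}k^{a_-}\Big(\frac1k-\frac1{k+x}\Big).
\]

1) Let $a_->0$. Then $H(y)\asymp M_-(y)\asymp y^{a_-}$ and $M_+(y)=O(y^{a_-})$. The integral \eqref{eq:I_bl} converges, so $T$ is totally dissipative. Further, $J_-=\infty$, and $J_+$ converges together with $\sum k^{a_+-2a_-}$. Hence \emph{$T$ is ergodic if and only if $a_+\ge2a_--1$}.

Comparing the sums with integrals, we see that $y^{-a_-}m(\I y)$ has a nonzero limit. The argument of this limit is $\pi a_-/2$ if $a_+<a_-$. It lies strictly between $\pi a_-/2$ and $\pi-\pi a_-/2$ if $a_+=a_-$. By Theorem \ref{th:slope}, \emph{the orbits converge nontangentially if and only if $a_+=a_-$}.

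2) Let $a_+=a_-=0$. Then $H(y)\asymp1$ and $M_\pm(y)=c_\pm\log y+O(1)$. Thus $J_+=J_-=\infty$, and $T$ is always exact. By Theorem \ref{th:bl}(iii), \emph{$T$ is conservative if and only if $c_+=c_-$}.
\end{example}

\appendix

\section{Positively increasing functions}\label{ap:pi}

For background on this class see \cite[Chapter 2]{BGT} and \cite[Appendix A]{Ko}.

\begin{definition}
A nondecreasing function $g:[1,\infty)\to(0,\infty)$ is \emph{positively increasing at $\infty$} if $\limsup_{u\to\infty}g(\lambda u)/g(u)<1$ for some $\lambda\in(0,1)$. For a nondecreasing unbounded function $E$ on $[1,\infty)$ we put $E^{-1}(u)=\inf\{r\ge1:E(r)\ge u\}$.
\end{definition}

\begin{lemma}\label{lem:pi}
Let $E_1,E_2$ be continuous, nondecreasing and unbounded on $[1,\infty)$, with $E_1(1)=E_2(1)=1$. Then $g=E_1\circ E_2^{-1}$ is positively increasing at $\infty$ if and only if there is $K>1$ such that
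\be\label{eq:A1}
\log\frac{E_2(r)}{E_2(s)}\le K\Big(\log\frac{E_1(r)}{E_1(s)}+1\Big),\qquad(1\le s\le r).
\ee
\end{lemma}

\begin{proof}
The function $g$ is positively increasing if and only if, for some $K$,
\be\label{eq:A2}
\log\frac uv\le K\Big(\log\frac{g(u)}{g(v)}+1\Big),\qquad(1\le v\le u).
\ee
Indeed, \eqref{eq:A2} follows by iterating the inequality in the definition. Conversely, \eqref{eq:A2} gives the definition with $\lambda=\E^{-2K}$.

Taking $s=E_2^{-1}(v)$ and $r=E_2^{-1}(u)$ in \eqref{eq:A1}, we get \eqref{eq:A2}. Now assume \eqref{eq:A2}, and put $u=E_2(r)$ and $v=\E\,E_2(s)$. If $v>u$, then the left side of \eqref{eq:A1} is less than $1$. Otherwise $s\le E_2^{-1}(v)\le E_2^{-1}(u)\le r$, and so $g(u)/g(v)\le E_1(r)/E_1(s)$. In both cases \eqref{eq:A1} holds with $K+1$ in place of $K$.
\end{proof}

\end{document}
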